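# Sharp convergence rates for the penalization of reflected diffusions in nonsmooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wu proved that penalized diffusions converge to the reflected diffusion, uniformly over controls, in domains satisfying Saisho's conditions (A) and (B). We show that the exact worst-case order of the error is $n^{-1/4}$. The exponent $1/4$ cannot be increased even for constant coefficients in convex domains of $\mathbb R^3$. For isotropic noise we prove the rate $n^{-1/2}$, up to a logarithmic factor, in every bounded domain satisfying (A) and (B).

## 1. Introduction and results

Let $D\subset\mathbb R^d$, $d\ge2$, be a domain. For $y\in\partial D$, let $N_y$ be the set of unit vectors $\nu$ such that $B(y-r\nu,r)\cap D=\emptyset$ for some $r>0$. We assume Saisho's conditions [10].

**(A)** There is $R>0$ such that, for all $y\in\partial D$, the set $N_y$ is nonempty and $B(y-R\nu,R)\cap D=\emptyset$ for all $\nu\in N_y$.

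**(B)** There are $\delta>0$ and $\beta\ge1$ such that each $y\in\partial D$ has a unit vector $\mathbf e$ with $\mathbf e\cdot\nu\ge1/\beta$ for all $\nu\in N_{y'}$, $y'\in\partial D\cap B(y,\delta)$.

Every bounded convex domain satisfies both. Let $\phi(x)=\operatorname{dist}(x,D)-\operatorname{dist}(x,D^c)$. By (A), the projection $\pi$ onto $\bar D$ is single-valued and continuous on $\{\phi<R\}$.

The coefficients $\sigma_t(\omega,x)$ and $b_t(\omega,x)$ are progressively measurable, $L$-Lipschitz in $x\in\mathbb R^d$, and bounded by $L$ on $\bar D$. This includes controlled coefficients $\sigma(t,x,\iota_t)$, $b(t,x,\iota_t)$. The penalty $\Gamma:\mathbb R^d\to\mathbb R^d$ is Lipschitz and satisfies, for some $r_0\in(0,R/2]$,
$$\Gamma(y)=y-\pi(y)\ \text{ if }\phi(y)\le r_0,\qquad \Gamma(y)\cdot(y-x)\ge-L|y-x|\quad(x\in\bar D,\ y\in\mathbb R^d).$$
This covers the truncated penalty of [9] and the classical penalty $y-\pi(y)$ of a convex domain.

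Starting from the same $x\in\bar D$, consider
$$dX_t=\sigma_t(X_t)\,dW_t+b_t(X_t)\,dt+\nu_t\,d\ell_t,$$
$$dX^n_t=\sigma_t(X^n_t)\,dW_t+b_t(X^n_t)\,dt-n\Gamma(X^n_t)\,dt.$$
Here $X_t\in\bar D$, the continuous nondecreasing process $\ell$ grows only when $X_t\in\partial D$, and $\nu_t\in N_{X_t}$. See [9, 10] for well-posedness. Put
$$\mathcal E_n=\sup_{t\le T}|X^n_t-X_t|.$$

### Previous results

Convergence in convex domains is due to Lions, Menaldi and Sznitman [7] and Menaldi [8]. Under (A) and (B), Saisho and Tanaka [11] treated Brownian motion. Ren and Wu [9, Theorem 2.6] proved that $\sup_\iota\|\mathcal E_n\|_p\to0$, without a rate.

The best rates I know of are those of Słomiński [13, Theorem 4.1]:
$$\|\mathcal E_n\|_p\le C\Big(\frac{\log n}n\Big)^{1/4}\ \text{for convex }D,\qquad \|\mathcal E_n\|_p\le C\Big(\frac{\log n}n\Big)^{1/2}\ \text{for convex polyhedra}.$$
The first bound is still the one used in recent work, even for Brownian noise in $C^2$ convex domains [12].

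### New results

**Theorem 1.** Assume (A) and (B). For every $p\ge1$,
$$\|\mathcal E_n\|_p\le Cn^{-1/4},\qquad n\ge1.$$
The constant depends only on $p,T,R,\delta,\beta,L,r_0$ and the dimensions. In particular, it is uniform in the control and in the starting point.

For $1<q\le2$, define the convex domain
$$D_q=\{(x_1,x_2,z)\in\mathbb R^3:\ x_1>0,\ x_2>0,\ x_1+x_2>|z|^q\}.$$

**Theorem 2.** The domains $D_q$ satisfy (A) and (B). Let $T=2$.

(a) Let $D=D_2$ and $x=(1,1,1)$. There is $c>0$ such that, for every large $n$, some deterministic state-independent coefficients $\sigma_t,b_t$ bounded by $2$ give $E\mathcal E_n\ge cn^{-1/4}$. Thus, for the system whose control is the pair $(\sigma,b)$,
$$\sup_\iota\|\mathcal E_n\|_p\asymp n^{-1/4}\qquad\text{for every }p\ge1.$$

(b) For each $q\in(1,2)$ there are a constant matrix $\sigma$, a point $x\in D_q$ and $c>0$ such that, with $b=0$,
$$E\mathcal E_n\ge cn^{-1/(2q)}\qquad\text{for all large }n.$$

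**Theorem 3.** Let $D$ be bounded and satisfy (A) and (B). Suppose that $\sigma_t\sigma_t^*(y)=a_t(y)I$ on $\bar D$, with a scalar $a_t(y)\ge1/L$. Then for every $p\ge1$,
$$\|\mathcal E_n\|_p\le Cn^{-1/2}(\log n)^{5/2},\qquad n\ge2,$$
uniformly in the control and in the starting point. The exponent $1/2$ cannot be increased.

Theorems 1 and 2 give the exact rate in the theorem of Ren and Wu. They also show that Słomiński's exponent $1/4$ is optimal, and they remove his logarithm in every bounded convex domain. Theorem 3 doubles that exponent for Brownian and Langevin dynamics, without smoothness or convexity.

I do not claim that the power $5/2$ is optimal. The polyhedral bound of [13] is not improved, and coefficients unbounded on $\bar D$, which [13] allows, are not treated.

**Corollary.** Let $V$ and $V_n$ be the value functions of the reflected and penalized control problems of [9], with running and terminal costs uniformly Lipschitz in the state. Then
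$$\sup_{[0,T]\times\bar D}|V_n-V|\le Cn^{-1/4}.$$
No larger exponent holds in general, even for linear equations with constant coefficients. Under the hypotheses of Theorem 3, the bound improves to $Cn^{-1/2}(\log n)^{5/2}$.

The upper bounds follow at once from Theorems 1 and 3. The lower bound is (12) below, with terminal cost $z$.

## 2. Basic estimates

Write $\varepsilon=n^{-1/2}$ and $E_\theta=E[\,\cdot\mid\mathcal F_\theta]$. We use Khasminskii's lemma in the following form.

**(K)** Let $A$ be continuous, adapted and nondecreasing. If $E_s[A_t-A_s]\le\gamma$ for all $s\in[t_0,t]$, then $E_{t_0}(A_t-A_{t_0})^k\le k!\,\gamma^k$ for all integers $k\ge1$.

### The signed distance

Every $x\in\mathbb R^d$ can be written as $x=y-\phi(x)\nu$, where $y$ is a nearest boundary point and $\nu\in N_y$. For $x\notin D$ this follows from the definition of $N_y$. For $x\in D$ it holds because the interior ball centred at $x$ must be tangent to an exterior ball at $y$.

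If $\phi(x)\le R/2$, any such representation gives
$$\phi(x')\ge\phi(x)-\nu\cdot(x'-x)-|x'-x|^2/R\qquad(x'\in\mathbb R^d).\tag{1}$$
Indeed, put $o=y-R\nu$. Then $\phi(x')\ge R-|x'-o|$ by (A). Moreover $x-o=(R-\phi(x))\nu$, so
$$|x'-o|\le|x-o|+\nu\cdot(x'-x)+\frac{|x'-x|^2}{2|x-o|}.$$

Wherever $\phi$ is differentiable, $\nabla\phi(x)=-\nu$. By (1), $\phi+|\cdot|^2/R$ is convex on every ball contained in $\{\phi<R/2\}$.

### Localization

Fix $p\ge1$. For a small $r_1\le\min(r_0,1)$, to be chosen below, let
$$\tau=T\wedge\inf\{t:\phi(X^n_t)\ge r_1\}.$$
In both equations, set $\sigma=b=0$ after $\tau$. After that time $X^n$ moves straight towards its projection. Hence $h_t:=\phi(X^n_t)^+\le r_1$ for all $t\ge0$, and
$$dX^n=dZ^n+\nu^n\,d\ell^n,\qquad d\ell^n=nh\,dt,\qquad \nu^n\in N_{\pi(X^n)},$$
where $Z^n$ is an Itô process with bounded coefficients.

**Lemma 1.** There are $c_0,C_0>0$ such that, for $r_1\le c_0$, $s\le c_0$ and every finite stopping time $\theta$,
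$$E_\theta(\ell_{\theta+s}-\ell_\theta)^2\le C_0s,\qquad E_\theta(\ell^n_{\theta+s}-\ell^n_\theta)^2\le C_0(s+r_1^2).$$

*Proof.* We treat $X^n$. The proof for $X$ is the same with $r_1=0$.

Let $\kappa=\min(\delta/5,R/(4\beta))$ and $r_1\le\kappa$. Let $\theta'$ be the first time after $\theta$ at which $|X^n-X^n_\theta|=\kappa$. Put
$$I=[\theta,\theta'\wedge(\theta+s)],\qquad y=\pi(X^n_\theta),\qquad S=\sup_I|X^n-y|\le2\kappa,\qquad Z^*=\sup_I|Z^n-Z^n_\theta|.$$
The points $\pi(X^n_t)$, $t\in I$, are within $4\kappa<\delta$ of each other. So (B) gives
$$\ell^n(I)\le\beta\big(\min(\kappa,2S)+Z^*\big).$$
By (1), $\nu^n\cdot(X^n-y)\le|X^n-y|^2/R$. Itô's formula therefore yields
$$S^2\le r_1^2+Cs+2\sup_{t\in I}\Big|\int_\theta^t(X^n-y)\cdot dZ^n\Big|+\frac{2\beta}RS^2(\kappa+Z^*).$$
The last term is at most $S^2/2+SZ^*$. The Burkholder–Davis–Gundy (BDG) and Young inequalities give $E_\theta S^2\le C(s+r_1^2)$.

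Hence $E_\theta\,\ell^n(I)^2\le C(s+r_1^2)$, and $P(\theta'\le\theta+s\mid\mathcal F_\theta)\le1/4$ if $c_0$ is small. Restart the argument at $\theta'$. The $j$th restart occurs before $\theta+s$ with conditional probability at most $4^{-j}$, so Minkowski's inequality completes the proof. ∎

Apply (K) on consecutive intervals of length $r_1^2$. It shows that we can fix $r_1$, depending on $p$ but not on $n$, so that
$$\big\|\exp\{2(\ell_T+\ell^n_T)/R\}\big\|_{2p}\le C.\tag{2}$$

**Lemma 2.** For every finite stopping time $\theta$ and every $m>0$,
$$E_\theta\sup_{[\theta,\theta+\varepsilon^2]}h^2\le C(h_\theta^2+\varepsilon^2),\qquad P\Big(\sup_{t\le T}h_t\ge m\Big)\le Cne^{-cnm^2}.$$

*Proof.* Sum the inequality
$$\operatorname{dist}(y',D)^2\le|y-\pi(y)|^2+2(y-\pi(y))\cdot(y'-y)+|y'-y|^2$$
along partitions of the path of $X^n$, and let the mesh tend to zero. This shows that $h^2$ is a semimartingale whose martingale part $M$ satisfies
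$$d(h^2)\le dM+(C-nh^2)\,dt,\qquad d\langle M\rangle\le Ch^2\,dt.$$
BDG gives the first claim. For small $c$, Itô's formula shows that the drift of $e^{cnh^2}$ is at most $Cn\,dt$. Optional stopping gives the second claim. ∎

For the original, unmodified processes we have $\|\mathcal E_n\|_k\le C_kn$ for all $k$. To see this, apply Itô's formula and Gronwall's lemma to $|X^n-x|^2$, using the hypothesis on $\Gamma$, and apply Lemma 1 and (K) to $X$. Lemma 2 now gives
$$\|\mathcal E_n1_{\{\tau<T\}}\|_p\le C/n.\tag{3}$$
It therefore suffices to consider large $n$ and times up to $\tau$. Put
$$Y=X^n-X,\qquad u=\phi(X^n)-\phi(X).$$
Note that
$$u\le h\quad d\ell\text{-a.e.},\qquad u\ge0\quad d\ell^n\text{-a.e.}\tag{4}$$

**Lemma 3.** Let $\theta\le\tau$ be a stopping time. Let $H$ be a continuous adapted process of finite variation with $H_0=0$ and $u\,(d\ell-d\ell^n)\le dH$ on $[0,\theta]$. Then
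$$\Big\|\sup_{t\le\theta}|Y_t|^2\Big\|_p\le C\Big\|\sup_{t\le\theta}H_t\Big\|_{2p}.$$

*Proof.* Applying (1) at $X$ and at $X^n$ gives
$$-\nu\cdot Y\le u+|Y|^2/R,\qquad \nu^n\cdot Y\le-u+|Y|^2/R.$$
Hence, with $\Lambda_t=Ct+2(\ell_t+\ell^n_t)/R$,
$$d|Y|^2\le dM+|Y|^2d\Lambda+2\,dH,\qquad d\langle M\rangle\le C|Y|^4dt.$$
As in [9], use the weighted process $U=e^{-\Lambda}|Y|^2$. Integration by parts gives $\int_0^te^{-\Lambda}dH\le\sup_{s\le t}H_s$. Thus
$$U_t\le\tilde M_t+2\sup_{s\le t}H_s,\qquad d\langle\tilde M\rangle\le CU^2dt.$$
BDG and Gronwall's lemma give $\|\sup U\|_{2p}\le C\|\sup H\|_{2p}$. Conclude by Hölder's inequality and (2). ∎

## 3. Proof of Theorem 1

By (4), Lemma 3 applies with $H=\int h\,d\ell$. By (K), it is enough to prove
$$E_s[H_T-H_s]\le C\varepsilon\qquad(s\le T).\tag{5}$$
Bounding $h$ by its supremum would cost a logarithm. Instead we charge the large values of $h$ to $\ell^n$. Define
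$$S_1=\inf\{t\ge s:h_t\ge\varepsilon\},\qquad S_{j+1}=\inf\{t\ge S_j+\varepsilon^2:h_t\ge\varepsilon\},\qquad I_j=[S_j,S_j+\varepsilon^2].$$
On $\{S_j\le T\}$ we have $h_{S_j}\ge\varepsilon$. Lemmas 1 and 2 and the Cauchy–Schwarz inequality then give
$$E_{S_j}\int_{I_j}h\,d\ell\le C\varepsilon h_{S_j}.$$

On the other hand, for $t\in I_j$,
$$h_t\ge h_{S_j}-|Z^n_t-Z^n_{S_j}|-\ell^n(I_j).$$
Multiply by $n$ and integrate over $[S_j,S_j+c\varepsilon^2]$, where $c\le1$. Taking conditional expectations,
$$E_{S_j}\ell^n(I_j)\ge c\big(h_{S_j}-C\sqrt c\,\varepsilon-E_{S_j}\ell^n(I_j)\big).$$
Choose $c$ with $C\sqrt c\le1/2$. Then $E_{S_j}\ell^n(I_j)\ge ch_{S_j}/4$, and therefore
$$E_{S_j}\int_{I_j}h\,d\ell\le C\varepsilon\,E_{S_j}\ell^n(I_j).$$
The intervals $I_j$ do not overlap, and $h<\varepsilon$ on the rest of $[s,T]$. By Lemma 1,
$$E_s[H_T-H_s]\le\varepsilon E_s[\ell_T-\ell_s]+C\varepsilon E_s[\ell^n_{T+1}-\ell^n_s]\le C\varepsilon.$$
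This is (5). ∎

## 4. Proof of Theorem 2

The normal cones of $D_q$ are generated by the gradients of the active constraints. These are among
$$e_1,\qquad e_2,\qquad(1,1,-q|z|^{q-1}\operatorname{sgn}z).$$
Condition (A) follows from convexity. Condition (B) holds with $\delta=1$: take $\mathbf e$ proportional to $(1,1,0)$ if $|z|\le1$, and to $(1,1,-\operatorname{sgn}z)$ otherwise.

In this section the processes are not localized, and $\Gamma(y)=y-\pi(y)$. By (3), changing $\Gamma,\sigma,b$ outside $\{\phi\le r_0\}$ changes the error by $O(1/n)$. The results therefore also hold for the truncated scheme of [9].

At height $z$, the curved face of $D_q$ has width of order $z^q$. We show that when this width is a small multiple of $\varepsilon$, the face pushes $X^n$ much more than it pushes $X$.

### 4.1 The two dynamics

The driving process will be $Z=\int\sigma\,dW+\int b\,dt=(Z^1,Z^2,0)$, independent of the state. Write $X=(X^1,X^2,z)$ and $X^n=(X^{n,1},X^{n,2},z^n)$. Let $z_0>0$ be the initial height, and put $w=z_0^q$.

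Until $\zeta=\inf\{t:z_t=0\}$,
$$dX^i=dZ^i+dA^i+dA^0,\qquad dz=-qz^{q-1}dA^0.\tag{6}$$
Here $A^0,A^1,A^2$ are continuous and nondecreasing. For $i=1,2$, the process $A^i$ grows only when $X^i=0$, and $A^0$ grows only when $X^1+X^2=z^q$. Since $|z|$ is nonincreasing, $z=0$ after $\zeta$.

Define scalar processes by
$$d\xi^i=dZ^i+n(\xi^i)^-dt,\quad\xi^i_0=0,\qquad Q^i_t=Z^i_t-\min_{s\le t}Z^i_s.$$
Then $\xi^i\le Q^i$. Put
$$O_t=n\int_0^t1\{\xi^1_s\le-2\varepsilon,\ \xi^2_s\le-2\varepsilon\}\,ds.$$

**Lemma 4.** Suppose that $X^1_0,X^2_0\le w\le\varepsilon$ and $\varepsilon z_0^{q-2}\le1$. Then $X^i\le w+Q^i$, $X^{n,i}\le w+\xi^i$, and
$$z^n_t\le z_0\exp\big(-\tfrac12\varepsilon z_0^{q-2}O_t\big).\tag{7}$$

*Proof.* The first bound holds because $X^i$ is pushed only when $X^i\le w$.

Let $(\bar y_1,\bar y_2,\bar z)$ be the projection of a point $(y_1,y_2,z)$ with $0<z\le z_0$. The Kuhn–Tucker conditions give $0<\bar z\le z$ and
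$$\bar y_i=y_i+\lambda_i+\lambda_0,\qquad z-\bar z=\lambda_0q\bar z^{q-1}.$$
The multipliers are nonnegative and vanish for inactive constraints. In particular, $z^n$ is positive and nonincreasing.

If $\bar y_i>y_i$, then $\bar y_i\le w$. Thus $\bar y_i-y_i\le(y_i-w)^-$, and scalar comparison gives $X^{n,i}\le w+\xi^i$.

If $y_1,y_2\le-\varepsilon$, then $\lambda_0\ge\varepsilon$. Otherwise both $\lambda_1$ and $\lambda_2$ would be positive, which forces $\bar y_1=\bar y_2=0$ and hence $\bar z=0$. So in this case
$$z-\bar z\ge\min\{z/2,\ \varepsilon(z/2)^{q-1}\}\ge\tfrac12\varepsilon z_0^{q-2}z.$$
The velocity of $z^n$ is $-n(z-\bar z)$, evaluated at $X^n$. This proves (7). ∎

### 4.2 Part (a)

Let $q=2$ and $w=\eta\varepsilon$, with $\eta\in(0,1]$ to be fixed. During the first unit of time, a constant drift moves both processes along the segment from $(1,1,1)$ to $(w,w,\sqrt w)$. Reset the clock, and then repeat the following cycle of four phases:

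1. Brownian noise in direction $e_1$, for time $\varepsilon^2$.
2. Brownian noise in direction $e_2$, for time $\varepsilon^2$.
3. Drift $-e_1$, for time $\varepsilon$.
4. Drift $-e_2$, for time $\varepsilon$.

*The reflected process.* In each phase, one of the $Z^i$ is constant. For that $i$ we have $dX^i\ge dA^0$, while $A^0$ grows only when $0\le X^i\le w$. So $A^0$ gains at most $w$ per phase. At most $6/\varepsilon$ phases meet $[0,1]$, so (6) gives
$$1-z_1/z_0\le2A^0_1\le12\eta.$$

*The penalized process.* Let $t_k$ be the start of a cycle. By time reversal, $Q^i_{t_k}$ is stochastically dominated by $\varepsilon\sup_{t\ge0}(B_t-t)$, where $B$ is a Brownian motion. Hence $\xi^1_{t_k},\xi^2_{t_k}\le\varepsilon$ with probability at least $1-2e^{-2}$.

On this event, with conditional probability at least an absolute constant $c>0$, each $\xi^i$ ends its noise phase below $-2e^2\varepsilon$. This follows from Brownian scaling, monotonicity in the initial value, and the fact that the solution of $d\xi=dB+\xi^-dt$ has full support at time $1$. Call such a cycle successful.

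After its noise phase, $Z^i$ is nonincreasing for the rest of the cycle. So in a successful cycle both $\xi^i$ are at most $-2\varepsilon$ throughout $[t_k+2\varepsilon^2,t_k+3\varepsilon^2]$.

Let $N$ count the successes among the first $\lfloor1/(4\varepsilon)\rfloor$ cycles. Then $O_1\ge N$, $\varepsilon N\le1$ and $E[\varepsilon N]\ge c$. By (7),
$$E[1-z^n_1/z_0]\ge E[1-e^{-\varepsilon N/2}]\ge c_1>0,$$
with $c_1$ independent of $\eta$. Taking $\eta=c_1/24$ gives
$$E[z_1-z^n_1]\ge\tfrac12c_1\sqrt{\eta\varepsilon}=cn^{-1/4}.\qquad∎$$

### 4.3 Part (b)

Choose $\gamma\in(\pi/4,\pi/2)$ so close to $\pi/2$ that
$$\alpha:=2-\frac{\pi}{2\gamma}\in(0,1),\qquad\kappa:=2-q(2-\alpha)\in(0,1).$$
Let
$$Z^1=W^1\sin\gamma+W^2\cos\gamma,\qquad Z^2=W^1\sin\gamma-W^2\cos\gamma.$$
Parametrize the quadrant by $y_1=r\sin(\gamma+\vartheta)$ and $y_2=r\sin(\gamma-\vartheta)$, with $|\vartheta|\le\gamma$. Following Varadhan and Williams [14], put $\Phi(y)=r^\alpha\cos\alpha\vartheta$. Away from $0$, this function is harmonic for $(Z^1,Z^2)$, and
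$$\partial_1\Phi=\frac{\alpha r^{\alpha-1}}{\sin2\gamma}\cos\big(\gamma-(1-\alpha)\vartheta\big),\qquad\partial_2\Phi=\frac{\alpha r^{\alpha-1}}{\sin2\gamma}\cos\big(\gamma+(1-\alpha)\vartheta\big).$$
Thus $\Phi$ is $\alpha$-Hölder, and
$$\Phi\asymp|y|^\alpha,\qquad\partial_i\Phi=0\ \text{ on }\{y_i=0\},\qquad\partial_1\Phi+\partial_2\Phi\asymp|y|^{\alpha-1}.\tag{8}$$

**Step 1: the reflected process.** Write $\Phi(X)=\Phi(X^1,X^2)$. By (6) and (8), before $\zeta$ the finite-variation part of $d\Phi(X)$ is comparable to $z^{q(\alpha-1)}dA^0$, and hence to $-d(z^\kappa)$. Stop when $z=1/k$ and let $k\to\infty$. Dominated convergence gives
$$E\Phi(X_{t\wedge\zeta})-\Phi(X_0)\asymp E[z_0^\kappa-z_t^\kappa].\tag{9}$$

**Step 2: an occupation estimate.** We claim that, for all large $S$,
$$P\big(O_{2S\varepsilon^2}\ge cS^{\alpha/2}\big)\ge c.\tag{10}$$
By scaling we may take $n=1$. Let $F$ be smooth and convex, with $F=0$ on $[0,1]$ and $F'=1$ on $[2,\infty)$. By (8), $F(\Phi(Q_t))-J_t$ is a martingale, where $J_t=\int_0^tf(Q_s)\,ds$ and $f\ge0$ is bounded with bounded support.

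Scaling gives $EJ_S\ge E\Phi(Q_S)-2\ge cS^{\alpha/2}$. Hölder continuity of $F\circ\Phi$ gives $E_s[J_S-J_s]\le CS^{\alpha/2}$, so $EJ_S^2\le CS^\alpha$ by (K).

On $\{f(Q_s)>0\}$ we have $\xi^i_s\le Q^i_s\le C$. The process $\xi$ is monotone in its initial value, and $(Z^1,Z^2)$ is nondegenerate. Hence, on this event,
$$P(\xi^1_{s+1},\xi^2_{s+1}\le-2\mid\mathcal F_s)\ge c.$$
It follows that
$$J'=\int_0^Sf(Q_s)\,1\{\xi^1_{s+1},\xi^2_{s+1}\le-2\}\,ds$$
satisfies $EJ'\ge cS^{\alpha/2}$, $EJ'^2\le CS^\alpha$ and $J'\le CO_{2S}$. The Paley–Zygmund inequality proves (10).

**Step 3: starting near the tip.** Start at any point of $\bar D_q$ with $z_0^q=w=\eta\varepsilon$ and $X^1_0,X^2_0\le w$, where $\eta\in(0,1]$ is fixed. Define $S$ and $t_n$ by
$$\varepsilon z_0^{q-2}S^{\alpha/2}=1,\qquad t_n=2S\varepsilon^2.$$
Then, as $n\to\infty$,
$$S^{\alpha/2}=\eta z_0^{2-2q}\to\infty,\qquad t_n^{\alpha/2}=2^{\alpha/2}\eta^{1-\alpha}z_0^\kappa\to0.\tag{11}$$
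By (7) and (10), $E[1-z^n_{t_n}/z_0]\ge c_1$ for large $n$, with $c_1>0$ independent of $\eta$.

Since $X^i\le w+Q^i$ and $w\le\sqrt{t_n}$, we have $E\Phi(X_{t_n\wedge\zeta})\le Ct_n^{\alpha/2}$. So (9) and (11) give
$$E[1-z_{t_n}/z_0]\le\kappa^{-1}E\big[1-(z_{t_n}/z_0)^\kappa\big]\le C\eta^{1-\alpha}.$$
Fix $\eta$ with $C\eta^{1-\alpha}\le c_1/2$. Uniformly over these starting points,
$$E[z_{t_n}-z^n_{t_n}]\ge\tfrac12c_1z_0=cn^{-1/(2q)}.\tag{12}$$

**Step 4: a fixed starting point.** Let $x=(a^q,a^q,a)$. By (9), $E\Phi(X_{1\wedge\zeta})\to0$ as $a\downarrow0$. On $\{\zeta>1,\ Z^1_1\ge1\}$ we have $X^1_1\ge1$, so $\Phi(X_1)\ge c$. Since $P(Z^1_1\ge1)>0.15$, we can fix $a>0$ with $P(\zeta\le1)\ge1/10$.

Let $\theta$ be the first time at which $z^q=\eta\varepsilon$. For large $n$ we have $P(\theta\le1)\ge1/10$. By (6), $X^1_\theta+X^2_\theta=\eta\varepsilon$, so Step 3 applies at the point $X_\theta$.

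Let $\tilde X^n$ be the penalized process restarted from $X_\theta$ at time $\theta$. The map $y\mapsto y-\pi(y)$ is monotone and the noise is additive. Hence $|\tilde X^n_t-X^n_t|\le|X_\theta-X^n_\theta|$ for $t\ge\theta$. On $\{\theta\le1\}$ it follows that
$$|\tilde X^n_{\theta+t_n}-X_{\theta+t_n}|\le2\mathcal E_n.$$
The strong Markov property and (12) give $E\mathcal E_n\ge cn^{-1/(2q)}$. ∎

## 5. Proof of Theorem 3

In Section 3 we discarded the term $-u\,d\ell^n$. We now use it to cancel most of $u\,d\ell$. This amounts to correcting $|x-x'|^2$ by a function of $\phi(x')-\phi(x)$, in the spirit of the test functions used for Neumann problems in smooth domains [1]. Here $\phi$ is only semiconvex, so we smooth it at all dyadic scales.

Constants in this section may depend on $D$.

### 5.1 Oscillation of the normals

For $0<s\le1$, put
$$\omega_s(x)=s+\operatorname{diam}\bigcup_{y\in\partial D\cap B(x,10s)}N_y\qquad\text{if }|\phi(x)|<10s,$$
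and $\omega_s(x)=0$ otherwise. Note that $\omega_s\le3$.

**Lemma 5.** The domain $D$ is Lipschitz. For surface-almost every $y$, the set $N_y$ consists of the classical inner normal alone. Moreover,
$$\int_{B(z,\rho)}\omega_s\,dx\le Cs^2\rho^{d-2}\qquad(z\in\mathbb R^d,\ \rho>0).$$

*Proof.* Near a boundary point, choose coordinates $x=(\bar x,x_d)$ in which the vector of (B) is $e_d$. There $\partial_d\phi\le-1/\beta$ almost everywhere. So $D$ is locally of the form $\{x_d>f(\bar x)\}$, with $f$ Lipschitz.

Write a normal at $(\bar x,f(\bar x))$ as $\nu=\nu_d(-\xi,1)$, with $\nu_d\ge1/\beta$. Then (1) gives
$$f(\bar y)\ge f(\bar x)+\xi\cdot(\bar y-\bar x)-C_1|\bar y-\bar x|^2.$$
Thus $F=f+C_1|\cdot|^2$ is convex and Lipschitz on a ball, and $\xi+2C_1\bar x\in\partial F(\bar x)$. This proves the first two claims.

The integral bound is trivial for $\rho\le s$. By compactness, it remains to treat $s\le\rho\le\rho_0$ in one chart, with $\rho_0$ small. There $\omega_s(x)=0$ unless $|x_d-f(\bar x)|\le Cs$, and
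$$\omega_s(x)\le Cs+C\operatorname{diam}\partial F(B(\bar x,10s)).$$
With $k=20\sqrt d\,s$, we have
$$\operatorname{diam}\partial F(B(\bar x,10s))\le\frac Cs\sum_{i<d}\big[F(\bar x+ke_i)+F(\bar x-ke_i)-2F(\bar x)\big].$$
Indeed, subtract from $F$ a supporting affine function at $\bar x$. The result is nonnegative, and it is bounded by the displayed sum on the convex hull of the points $\bar x\pm ke_i$. That hull contains $B(\bar x,20s)$, which bounds the subgradients on $B(\bar x,10s)$.

By telescoping and the Lipschitz bound, the $i$th bracket has integral at most $Ck^2$ over any interval in the variable $x_i$. Integrating in the remaining variables proves the lemma. ∎

### 5.2 Occupation times

We use the following known facts about reflected Brownian motion $\hat X$ in a bounded Lipschitz domain.

* From every $x\in\bar D$, it solves the Skorokhod problem for a Brownian motion, with the classical inner normal. Its boundary local time is the additive functional of surface measure, so it does not charge visits to surface-null sets [2, 5].
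* On bounded time intervals, its transition density satisfies $p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ [3, 4].

**Lemma 6.** Almost surely, $N_{X_t}$ is a singleton for $d\ell$-almost every $t\le\tau$. Moreover, let $0<r\le1/2$, and let $f\ge0$ be a Borel function such that
$$\int_{B(z,\rho)}f\le\rho^{d-2}\min(1,\rho/r)\qquad\text{for all }z,\rho.\tag{13}$$
Then $\big\|\int_0^\tau f(X_t)\,dt\big\|_k\le C_k\log(1/r)$ for all $k\ge1$.

*Proof.* Work with the unmodified $X$ on $[0,T]$. Since $b=\sigma(\sigma^*b/a)$, Girsanov's theorem removes the drift. The density and its reciprocal have uniformly bounded moments of every order, so we may assume $b=0$.

Then $\int\sigma\,dW$ is a $d$-dimensional Brownian motion run at the clock $A_t=\int_0^ta_s(X_s)\,ds$, with $1/L\le A'\le L^2$. Under (A) and (B), the deterministic Skorokhod problem has a unique solution [10]. Hence $X=\hat X\circ A$, and the first claim follows from Lemma 5.

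The Gaussian bound and (13) give
$$\sup_xE_xf(\hat X_t)\le Ct^{-1}\min(1,\sqrt t/r).$$
The integral of the right side over $[0,L^2T]$ is at most $C\log(1/r)$. Apply the Markov property and (K). ∎

### 5.3 A smoothed distance

Fix $r$ with $1/n\le r\le r_*:=\min(1/2,R/20)$, and let $0<\eta<r$. Let $\phi_s$ be the convolution of $\phi$ with a standard radial mollifier supported in $B(0,s)$.

Put $s_{-1}=\eta$ and $s_j=2^jr$ for $0\le j\le J$, where $1/2<s_J\le1$. Then $J\le C\log n$. Choose smooth functions $0\le\chi_j\le1$ that equal $1$ on $\{|\phi|\le2s_j\}$, are supported in $\{|\phi|\le3s_j\}$, and satisfy $|D^k\chi_j|\le Cs_j^{-k}$ for $k\le3$. Define
$$\psi=\phi_{s_J}+\sum_{j=0}^J\psi_j,\qquad\psi_j=\chi_j\,(\phi_{s_{j-1}}-\phi_{s_j}),$$
$$\mathcal V=1+\sum_{j=0}^Js_j^{-2}\omega_{s_j}+r^{-1}\chi_0|\Delta\phi_\eta|.$$
The first sum telescopes near the boundary, so $\psi=\phi_\eta$ on $\{|\phi|\le2r\}$. Let $\mathcal L_t=\frac12\operatorname{tr}(\sigma_t\sigma_t^*D^2)+b_t\cdot\nabla$.

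**Lemma 7.** For $x\in\bar D$ and $|x'-x|\le r$,
$$\begin{aligned}|\psi(x')-\psi(x)|&\le Cr\log n,\\ |(\sigma_t^*\nabla\psi)(x')-(\sigma_t^*\nabla\psi)(x)|^2&\le Cr^2(\log n)\,\mathcal V(x),\\ \mathcal L_t\psi(x)-\mathcal L_t\psi(x')&\le Cr\,\mathcal V(x).\end{aligned}\tag{14}$$
Moreover, for all $k\ge1$,
$$\Big\|\int_0^\tau\mathcal V(X_t)\,dt\Big\|_k\le C_k\log^2n.\tag{15}$$
The constants do not depend on $r$, $\eta$ or $n$.

*Proof.* Suppose that $|x'-x|\le r$ and $x'\in\operatorname{supp}\chi_j$. All nearest boundary points of points of $B(x',2s_j)$ lie in $B(x,10s_j)$. So on $B(x',2s_j)$, the function $\phi$ is an affine function plus a function with Lipschitz constant at most $\omega_{s_j}(x)$. Mollification preserves affine functions. Therefore, on $\bar B(x,r)$,
$$|D^k\psi_j|\le Cs_j^{1-k}\omega_{s_j}(x)\qquad(j\ge1,\ k\le3),$$
$$|\nabla\psi_0|\le C\omega_r(x),\qquad|D^2\psi_0-\chi_0D^2\phi_\eta|\le Cr^{-1}\omega_r(x).$$
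The derivatives of $\phi_{s_J}$ of orders one to three are bounded.

The first line of (14) follows. So does the second, by the Cauchy–Schwarz inequality over $j$ and the bound $\omega_s^2\le3\omega_s$.

The same estimates control every term in the third line except
$$\tfrac12a_t(x)\chi_0(x)\Delta\phi_\eta(x)-\tfrac12\chi_0(x')\operatorname{tr}(\sigma_t\sigma_t^*D^2\phi_\eta)(x').$$
The first of these is at most $Cr\mathcal V(x)$ by the definition of $\mathcal V$. For the second, semiconvexity gives $D^2\phi_\eta\ge-(2/R)I$ on $\{\phi\le8r\}$. So it is at most $C\chi_0(x')\le Cr^{-1}\omega_r(x)$. This proves (14).

For (15), by Lemma 6 it suffices to show that each of the $J+2$ nonconstant terms of $\mathcal V$ satisfies (13) up to a constant. For $s_j^{-2}\omega_{s_j}$ this follows from Lemma 5 and the bound $\omega_{s_j}\le3$.

For the last term, note that $|\Delta\phi_\eta|\le\Delta\phi_\eta+C$ on $\{\phi\le8r\}$. Let $x\in\mathbb R^d$ and $\rho\le r/2$. If $B(x,\rho)$ contains a point $x'$ of $\operatorname{supp}\chi_0$, apply the divergence theorem on $B(x',2\rho)$, after subtracting the affine function above. This gives
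$$\int_{B(x,\rho)}\chi_0|\Delta\phi_\eta|\le C\rho^{d-1}\omega_r(x),$$
which yields (13) for $\rho\le r/2$. For $\rho>r/2$, average this bound over balls of radius $r/2$ and use Lemma 5:
$$\int_{B(z,\rho)}\chi_0|\Delta\phi_\eta|\le\frac Cr\int_{B(z,2\rho)}\omega_r\le Cr\rho^{d-2}.\qquad∎$$

### 5.4 The cancellation

We may assume $p\ge2$. By Lemma 2, we can choose $\mu=C_2(\log n/n)^{1/2}$, with $C_2\ge1$, such that $P(\sup_{t\le T}h_t\ge\mu)\le Cn^{-p}$. For $r\in[\mu,r_*]$, put
$$\theta=\tau\wedge\inf\{t:h_t\ge\mu\ \text{or}\ |Y_t|\ge r\},\qquad g(v)=\min(v^+,\mu),\qquad H=\int g(u)\,(d\ell-d\ell^n).$$
By (4), on $[0,\theta]$ we have $u\le g(u)$ for $d\ell$-almost every time, and $u\ge g(u)$ for $d\ell^n$-almost every time. So Lemma 3 applies to $H$. We claim that
$$\Big\|\sup_{t\le\theta}H_t\Big\|_{2p}\le C\mu r\log^2n.\tag{16}$$

Let $v=\psi(X^n)-\psi(X)$, and let $M$ be its martingale part. Put
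$$H^\eta=\int g(v)\big(\nabla\psi(X^n)\cdot\nu^n\,d\ell^n-\nabla\psi(X)\cdot\nu\,d\ell\big).$$
The primitive of $g$ is convex and $v_0=0$. Hence the Itô–Tanaka formula gives $\int_0^tg(v)\,dv\le\mu|v_t|$. Expanding $dv$,
$$H^\eta_t\le\mu|v_t|-\int_0^tg(v)\,dM+\int_0^tg(v_s)\big(\mathcal L_s\psi(X_s)-\mathcal L_s\psi(X^n_s)\big)\,ds.$$
Since $0\le g\le\mu$, Lemma 7 and BDG show that $H^\eta$ satisfies (16), uniformly in $\eta$.

Now let $\eta\downarrow0$. At times $t\le\theta$ charged by $d\ell+d\ell^n$, both processes are within $r$ of $\partial D$, where $\psi=\phi_\eta$. So $v\to u$ at those times.

By (A), the set $\{(y,\nu):y\in\partial D,\ \nu\in N_y\}$ is closed. Hence $\nabla\phi_\eta(x)\to-\nu$ whenever the representation $x=y-\phi(x)\nu$ is unique. It is unique at $X^n$ for $d\ell^n$-almost every time, because $0<\phi(X^n)<R$. It is unique at $X$ for $d\ell$-almost every time, by Lemma 6.

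Since $|\nabla\phi_\eta|\le1$, dominated convergence gives $H^\eta\to H$ uniformly on $[0,\theta]$, almost surely. Fatou's lemma proves (16).

Put $Y^*=\sup_{t\le\tau}|Y_t|$. Lemma 3, (16) and Markov's inequality give
$$P(Y^*\ge r)\le Cn^{-p}+\Big(\frac{C\mu r\log^2n}{r^2}\Big)^p\le\Big(\frac{C\mu\log^2n}r\Big)^p,\qquad\mu\le r\le r_*.$$
Integrating this tail bound gives $\|Y^*\wedge r_*\|_{p/2}\le C\mu\log^2n$. By Theorem 1, we also have
$$\|Y^*1_{\{Y^*\ge r_*\}}\|_{p/2}\le\|Y^*\|_p\,P(Y^*\ge r_*)^{1/p}\le C\mu\log^2n.$$
Since $p$ is arbitrary, these two bounds and (3) prove the estimate of Theorem 3.

For optimality of the exponent, take $\sigma=I$, $b=0$, $x\in\partial D$ and $\nu\in N_x$. On $\{\tau\ge1/n\}$, (1) gives
$$-\nu\cdot W_{1/n}-|W_{1/n}|^2/R\le\phi(x+W_{1/n})\le h_{1/n}+n\int_0^{1/n}h_t\,dt\le2\mathcal E_n.$$
The left side exceeds $n^{-1/2}$ with probability bounded away from zero, and $P(\tau\ge1/n)\to1$. Hence $E\mathcal E_n\ge cn^{-1/2}$ for large $n$. ∎
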